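\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\inn}{{\rm in}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Interface motion in a Vlasov-Fokker-Planck mixture]{Interface Motion in a Vlasov-Fokker-Planck Binary Mixture}
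\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the late stage of phase segregation in a two-species Vlasov-Fokker-Planck mixture. We prove that, on lengths of order $\vep^{-1}$ and times of order $\vep^{-3}$, well-prepared solutions converge to a sharp interface moving by the combined Mullins-Sekerka and Hele-Shaw law found formally by Manzi and Marra, for as long as this motion is smooth. This holds in every dimension $d\geq2$ and at every temperature below the critical one. We also derive the same law from the underlying Langevin particles, with a number of particles polynomial in $\vep^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the Vlasov-Fokker-Planck system
\begin{equation}\label{vfp}
\pa_tf_i+v\cdot\nabla_xf_i-\beta\nabla_x(U*\rho_{i+1})\cdot\nabla_vf_i=\nabla_v\cdot(\nabla_vf_i+vf_i),\qquad \rho_i=\int_{\R^d}f_i\,\dd v .
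\end{equation}
It models two species, indexed by $i=1,2$ modulo $2$, which repel each other and exchange energy with a heat bath at inverse temperature $\beta$. Both $x$ and $v$ have dimension $d\geq2$. The potential $U\in C_c^\infty(\R^d)$ is a nonnegative, nonincreasing function of $|x|$ with $\int U=1$. We use units in which the friction is $1$ and the Maxwellian is $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. This change of units only dilates $U$.

Solutions of \eqref{vfp} dissipate the free energy
$$
\sum_{i=1,2}\iint f_i\ln\frac{f_i}{M}\,\dd x\,\dd v+\beta\int\rho_1\,U*\rho_2\,\dd x .
$$
Normalize the total density to $2$. Then a phase transition occurs at $\beta=1$ \cite{CCELM1}. For $\beta>1$ there are two pure phases $(\rho_1,\rho_2)=(\rho^\pm,\rho^\mp)$, where
$$
\rho^\pm=1\pm m,\qquad m=\tanh(\beta m)>0 .
$$
They are connected by a planar front $q=(q_1,q_2)(z)$, which solves
\begin{equation}\label{front}
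\ln q_i+\beta J*q_{i+1}=C_0,\qquad q_1(\pm\infty)=q_2(\mp\infty)=\rho^\pm .
\end{equation}
Here $C_0=\ln\rho^++\beta\rho^-$ and $J(z)=\int_{\R^{d-1}}U(z,\xi)\,\dd\xi$.

The dynamics near these equilibria has been studied in one space dimension. Esposito, Guo and Marra \cite{EGM2} proved that the front is stable under small symmetric perturbations. Zhang \cite{Z} proved that the mixed phase $(M,M)$ is unstable for $\beta>1$, which answered a question in \cite{EGM1}. This instability is the onset of segregation. The model was introduced in order to describe what comes afterwards, when large domains of the two phases are separated by curved interfaces which move under surface tension \cite{MM}.

To see this motion, rescale space by $\vep^{-1}$ and time by $\vep^{-3}$. On $\T^d=\R^d/\mathbb Z^d$ the system becomes
\begin{equation}\label{scaled}
\vep^3\pa_tf_i+\vep v\cdot\nabla_xf_i-\vep\nabla_x\Phi_i[\rho]\cdot\nabla_vf_i=\nabla_v\cdot(\nabla_vf_i+vf_i),
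\end{equation}
where $\Phi_i[\rho]=\beta U_\vep*\rho_{i+1}$ and $U_\vep=\vep^{-d}U(\cdot/\vep)$. The force is bounded in terms of the conserved masses. Hence, by standard linear theory and a fixed point argument, every nonnegative datum with $f/M\in L^2(\dd x\,M\dd v)$ gives a unique global solution in this space.

By an \emph{interface} we mean a nonempty smooth closed hypersurface $\Gamma$ which is the common boundary of two open sets $\Omega^\pm$ partitioning $\T^d\setminus\Gamma$. Let $s$ be the signed distance, positive in $\Omega^+$. On $\Gamma$ put $\nu=\nabla s$, $\kappa=-\Delta s$, $V=-\pa_ts$, and write $[\phi]=\phi^+-\phi^-$ for jumps. Let $\rho^0=(\rho_1^0,\rho_2^0)$ take the value $(\rho_1^\pm,\rho_2^\pm):=(\rho^\pm,\rho^\mp)$ in $\Omega^\pm$. By formal expansions, Manzi and Marra \cite{MM} obtained from \eqref{scaled} the free boundary problem
\begin{equation}\label{MM}
\left\{\begin{aligned}
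&\Delta\mu_i=0&&\text{in }\Omega^\pm_t,\\
&[\mu_i]=0,\qquad[\rho_i^0\pa_\nu\mu_i]=-[\rho_i^0]V&&\text{on }\Gamma_t,\\
&2m(\mu_1-\mu_2)=\sigma\kappa&&\text{on }\Gamma_t .
\end{aligned}\right.
\end{equation}
The surface tension is
$$
\sigma=\beta\iint J_2(z-z')|q_1'(z)||q_2'(z')|\,\dd z\,\dd z',\qquad J_2(z)=\frac1{d-1}\int_{\R^{d-1}}U(z,\xi)|\xi|^2\dd\xi .
$$
They write the problem in terms of $\psi=\mu_1-\mu_2$ and $\zeta=\rho^0_1\mu_1+\rho^0_2\mu_2$, for which
$$
V=-\frac{1-m^2}{4m}[\pa_\nu\psi]-\frac12\pa_\nu\zeta .
$$
This is the sum of a Mullins-Sekerka velocity and a Hele-Shaw velocity. The same law was found by Otto and E \cite{OE} for polymer blends. The paper \cite{MM} proves a diffusive limit in which the interfaces keep a width of order one. As far as we know, the limit from \eqref{scaled} to \eqref{MM} has remained formal. Our main result justifies it. We write $f=Mu$, and $\|\cdot\|$ is the norm of $L^2(\dd x\,M\dd v)$.

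\begin{theorem}\label{thm1}
Let $d\geq2$ and $\beta>1$, and let $(\Gamma_t,\mu_1,\mu_2)$ be a smooth solution of \eqref{MM} on $[0,T_*)$. Fix $T<T_*$ and an integer $n\geq d+7$. There are constants $\vep_0,C>0$ and, for each $0<\vep\leq\vep_0$, a datum $u^\vep_0\geq0$ and interfaces $\Gamma_t^\vep$ within $C\vep$ of $\Gamma_t$ in $C^2$, with the following property. If $f=Mu\geq0$ solves \eqref{scaled} and
\begin{equation}\label{data}
\|u(0)-u_0^\vep\|\leq\vep^n,
\end{equation}
then for all $0\leq t\leq T$ and $i=1,2$,
\begin{equation}\label{conv1}
\big\|u_i(t)-q_i\big(s^\vep(t,\cdot)/\vep\big)\big\|\leq C\vep ,
\end{equation}
where $s^\vep$ is the signed distance to $\Gamma^\vep_t$. Moreover,
\begin{equation}\label{conv2}
\|u_i(t)-\rho_i^0(t)\|+\Big\|\vep^{-2}\!\int vf_i(t)\,\dd v+\rho^0_i\nabla\mu_i(t)\Big\|_{L^2(\T^d)}\leq C\vep^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The rate in \eqref{conv2} is optimal, since the front is at distance of order $\vep^{1/2}$ from a step. The proof gives more: $u$ stays within $C\vep^{n-5}$ of a matched expansion. Nothing is assumed about the size of $\beta-1$, the friction or the potential, or about the shape of $\Gamma_t$.
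\end{remark}

\begin{remark}
As in the theorem of Alikakos, Bates and Chen \cite{ABC} for the Cahn-Hilliard equation, the data are prepared to high order, and the smooth limiting flow is a hypothesis. Problem \eqref{MM} is a parabolic equation of third order for $\Gamma_t$ (Lemma \ref{lm:lin}), of the type whose short time solvability is treated in \cite{ES}.
\end{remark}

Our estimates lose only powers of $\vep$, and this allows us to start from particles. Let $f(0)$ be as in Theorem \ref{thm1}, and let $\CN$ be such that $\CN_i=\CN\iint f_i(0)$ are integers. Take $\CN_i$ particles $(X^i_l,W^i_l)$ of species $i$, all initially independent, with laws proportional to $f_i(0)$. They evolve by
\begin{equation}\label{sde}
\dd X_l^i=\vep^{-2}W_l^i\,\dd t,\qquad
\dd W_l^i=-\vep^{-2}\nabla\Phi_i[\rho^\CN](X_l^i)\,\dd t-\vep^{-3}W_l^i\,\dd t+\sqrt2\,\vep^{-3/2}\dd B_l^i .
\end{equation}
Here $\rho_i^\CN=\CN^{-1}\sum_l\delta_{X_l^i}$, and the $B_l^i$ are independent Brownian motions.

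\begin{theorem}\label{thm2}
There is $\alpha=\alpha(d,n)$ such that, if $\vep$ is small and $\CN\geq\vep^{-\alpha}$, then with probability at least $1-C\vep$,
$$
\sup_{0\leq t\leq T}\big\|U_\vep*\big(\rho_i^\CN(t)-\rho_i(t)\big)\big\|_{L^\infty}\leq C\vep,\qquad i=1,2,
$$
where $\rho$ is the density of the solution of \eqref{scaled}. In particular, as $\vep\to0$, $\rho^\CN(t)$ converges weakly to $\rho^0(t)$, in probability and uniformly on $[0,T]$.
\end{theorem}

The integrality condition can always be met within \eqref{data}, by multiplying the components of $u_0^\vep$ by factors $1+O(1/\CN)$. The usual coupling proof of propagation of chaos would need $\CN$ to be exponentially large in $\vep^{-1}$.

Let us explain the proofs. We follow the general plan of \cite{dMS,ABC}: build an approximate solution of high order, then prove that it is stable by means of a spectral estimate. The mean free path is comparable to the width of the interface, so the inner problem is kinetic at every order. We solve it for an arbitrary moving interface, up to a defect in the normal velocity, and then remove the defect by moving the interface. The idea of correcting the interface order by order is taken from \cite{ABC,CCO}.

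The spectral estimate concerns the second variation of the free energy. Such estimates are due to de Mottoni and Schatzman \cite{dMS} and to Chen \cite{C} for local energies. Orlandi \cite{O} proved one in two dimensions for the scalar nonlocal model of Giacomin and Lebowitz \cite{GL}. We need a system, in any dimension. We construct a positive supersolution from the gradient of the approximate density and use a ground state representation, as was done for the planar front in \cite{EGM2}.

The main difficulty is stability. For the Cahn-Hilliard equation, the spectral estimate enters through the $H^{-1}$ gradient flow structure. Equation \eqref{scaled} has no such structure: it dissipates only in $v$, and the $L^2$ energy estimate gives a growth rate $\vep^{-3}$. We replace the squared $H^{-1}$ norm of a perturbation $w$ by
$$
\vep^2\iint (K^{-1}w)(x,v)\,w(x,-v)\,M\,\dd x\,\dd v ,
$$
where $K$ is the linear kinetic Fokker-Planck operator whose equilibrium is the approximate density. The reversal of the velocity makes this form symmetric. Its time derivative produces the second variation of the free energy, with a wrong sign only on the part of $w$ which is odd in $v$. Adding a multiple of $\vep^2$ times the linearized free energy corrects this sign, and gives a Lyapunov functional whose growth rate is independent of $\vep$. The reversal symmetry has been used in spectral theory \cite{HHS}, and correctors of $H^{-1}$ type are familiar in hypocoercivity \cite{DMS}. Theorem \ref{thm2} follows by combining this stability with a change of measure, as in the upper bounds of large deviation theory \cite{DG}.

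We do not treat the formation of interfaces from unprepared data, or the motion after \eqref{MM} becomes singular.

\medskip
\noindent{\bf Notations.} Positive constants $c,C$ are independent of $\vep$ and $t$, and $\vep$ is always small. We write $\nabla=\nabla_x$, $\av{g}=\int gM\dd v$ and $g^\perp=g-\av g$, and we set
$$
a=\nabla_v,\qquad a^*=v-\nabla_v,\qquad N=a^*\cdot a,\qquad \check g(v)=g(-v).
$$
Recall that $\av{(g^\perp)^2}\leq\av{|ag|^2}$. The space $\CV$ consists of the functions $g(v)$ such that $M^{1/2}g$ is a Schwartz function. The operators $a,a^*$ act on $\CV$, and $N$ is invertible on $\{g\in\CV:\av g=0\}$. Integrals over phase space and the inner product $(\cdot,\cdot)$ refer to $\dd x\,M\dd v$. For pairs of functions, norms and inner products include a sum over $i$. We drop the index $i$ when no confusion can arise.

\section{Existence of an approximate solution}
In terms of $u=f/M$, equation \eqref{scaled} reads
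\begin{equation}\label{equ}
\vep^3\pa_tu_i+\vep v\cdot\nabla u_i+\vep\nabla\Phi_i[\av u]\cdot a^*u_i+Nu_i=0 .
\end{equation}
For a function $\varrho(x)$ define
$$
K_\varrho g=\vep\dv(\varrho\,ag)+\varrho\,a^*\cdot(\vep\nabla g+ag).
$$
This is linear in $\varrho$ and vanishes on constants. If $\varrho>0$, then
\begin{equation}\label{Kid}
K_\varrho g=\big(\vep v\cdot\nabla-\vep\nabla\ln\varrho\cdot a^*+N\big)(\varrho g).
\end{equation}
We start from the known properties of the front. They are Theorem 1.1 of \cite{EGM2}, proved in \cite{CCELM2}, and the spectral gap theorem in Section 2 of \cite{EGM2}.

\begin{lemma}\label{lm:front}
Let $\beta>1$. Problem \eqref{front} has a smooth solution with $q_1(z)=q_2(-z)$ and $q_1$ increasing. It tends to its limits exponentially fast, and all its derivatives decay exponentially. The operator
$$
(A^\inn p)_i=p_i/q_i+\beta J*p_{i+1}
$$
on $L^2(\R)^2$ is nonnegative, its kernel is spanned by $q'$, and it has a spectral gap.
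\end{lemma}

We record two further facts. First, $\beta^2\rho^+\rho^-=(\beta m/\sinh\beta m)^2<1$. So the matrices $A^\pm$ given by $(A^\pm p)_i=p_i/\rho_i^\pm+\beta p_{i+1}$ are positive definite. Second, for every $R$,
\begin{equation}\label{harnack}
0<|q'(z')|\leq C_R|q_i'(z)|\quad\text{if }|z-z'|\leq R,\qquad |q''|\leq C|q'| .
\end{equation}
Indeed, $|q_i'|=\beta q_i\,J*|q'_{i+1}|$. This bounds $|q'|$, and then $|q''|$, from above by local integrals of $|q'|$. Iterating the identity gives $|q_i'(z)|\geq c_R\int_{z-R}^{z+R}|q'|$ for every $R$, because all high convolution powers of $J$ are positive on $[-R,R]$.

The next lemma solves the two equations which appear inside the interface. For a unit vector $\nu$ let
$$
K_i^\inn G=\pa_z(q_i\,\nu\cdot aG)+q_i\,\nu\cdot a^*\pa_zG+q_iNG .
$$

\begin{lemma}\label{lm:layer}
1. If $S\in\mathcal S(\R)^2$ and $\int S\cdot q'\dd z=0$, then $A^\inn p=S$ has a unique solution $p\in\mathcal S(\R)^2$ orthogonal to $q'$.

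2. If $S\in\mathcal S(\R;\CV)$ and $\int\av S\dd z=0$, then $K_i^\inn G=S$ has a unique solution such that $G^\perp$ and $\pa_z\av G$ are Schwartz in $z$ and $\av G(0)=0$.

Both solutions depend continuously on $S$, and $G$ depends smoothly on $\nu$.
\end{lemma}

\begin{proof}
1. Let $\Pi$ be the orthogonal projection onto $q'$. Then $A^\inn+\Pi$ is invertible on $L^2$. Its conjugates by translations and by the multipliers $e^{\mathrm{i}\xi z}$ depend smoothly on the parameters in operator norm, so the same holds for its inverse. The smooth vectors of these two groups are the Schwartz functions. Hence the inverse acts continuously on $\mathcal S$; this is the argument of \cite{B}. Take $p=(A^\inn+\Pi)^{-1}S$.

2. Let $\nu=e_1$ and $q=q_i$. Since $\av{K^\inn G}=\pa_z(q\av{v_1G})$, subtracting $K^\inn\big(v_1q^{-1}\int_{-\infty}^z\av S\big)$ reduces the problem to the case $\av S=0$. Let $P$ be the projection of $L^2(M\dd v)$ onto the orthogonal complement of $\{1,v_1\}$. We first solve $PK^\inn G=PS$ with $G=PG$. In terms of $H=q^{1/2}G$ this reads
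$$
P\mathcal TH=q^{-1/2}PS,\qquad \mathcal T=v_1\pa_z+\tfrac12(\ln q)'(a_1-a_1^*)+N .
$$
Restrict the problem to polynomials in $v$ of degree at most $l$. The first two terms of $\mathcal T$ are skew-adjoint, and $N\geq1$ on the range of $P$. So there is a solution $H_l$, and $\|N^{1/2}H_l\|_{L^2}\leq C\|S\|_{L^2}$. It is Schwartz in $z$ by the argument of part 1.

Now commute the equation with $D=z^j\pa_z^kN^r$. The projections commute with $N$, and $[a_1,N^r]$ and $[a_1^*,N^r]$ are bounded by $N^{r-1/2}$. Hence $\|N^{-1/2}P[\mathcal T,D]H_l\|_{L^2}$ is bounded by finitely many norms $\|N^{1/2}D'H_l\|_{L^2}$, where $D'$ has the same form and a smaller value of $j+k+2r$. By induction, $H_l$ is bounded in $\mathcal S(\R;\CV)$ uniformly in $l$, and we pass to the limit.

We have $\av{K^\inn G}=0$, so $K^\inn G-S=v_1b(z)$ with $b\in\mathcal S$. Since $K^\inn G_0=qv_1G_0'$ for $G_0=G_0(z)$, adding $G_0=-\int_0^zb/q$ gives the solution. If $S=0$, pairing with $G$ gives $\int q\av{|aG|^2}\dd z=0$, and then $G=0$. Uniqueness and rotation invariance give the smooth dependence on $\nu$.
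\end{proof}

Outside the interface we shall meet the following problem for $\phi=(\phi_1,\phi_2)$, a function $\lambda$ on $\Gamma$ and a number $c$:
\begin{equation}\label{ell}
\begin{gathered}
\rho_i^\pm\Delta\phi_i=c+b_i\quad\text{in }\Omega^\pm,\\
[\phi_i]=0,\qquad[\rho_i^0\pa_\nu\phi_i]=[\rho_i^0]\lambda+b_i',\qquad2m(\phi_1-\phi_2)=b''\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
For a function $\phi$ on $\Gamma$, extended harmonically to $\Omega^\pm$, let $\Lambda_i\phi=-[\rho_i^0\pa_\nu\phi]$. This is a positive combination of the two Dirichlet-to-Neumann operators. So it is a nonnegative pseudodifferential operator with principal symbol $2|\xi|$ \cite[Chapter 7]{T}, and its kernel consists of the constants.

Given smooth data in \eqref{ell}, subtract solutions with zero Dirichlet values and add the two flux conditions. Since $[\rho_1^0]+[\rho_2^0]=0$, this gives an equation for $(\Lambda_1+\Lambda_2)\phi_1$. It is solvable exactly when $2c+\sum_i(\int b_i+\int_\Gamma b_i')=0$. Then $\phi_2$ and $\lambda$ are read off from \eqref{ell}. Thus \eqref{ell} has a solution which is smooth up to $\Gamma$ on each side. It is unique up to adding the same constant to $\phi_1$ and $\phi_2$. In particular, for any interface the equations \eqref{MM} determine $\nabla\mu_i[\Gamma]$ and a velocity
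$$
\mathsf V[\Gamma]=\frac{\sigma}{4m^2}\Lambda_1(\Lambda_1+\Lambda_2)^{-1}\Lambda_2\,\kappa .
$$

Next we introduce the functions used in the expansion. Let $\Gamma=(\Gamma_t)_{0\leq t\leq T'}$ be any smooth family of interfaces, not necessarily solving \eqref{MM}. From now on $s$ is truncated away from $\Gamma$, so that it is smooth and $\pm s>0$ in $\Omega^\pm$. We write $z=s/\vep$. Fix a smooth $\theta(z)$ which is $0$ for $z\leq-1$ and $1$ for $z\geq1$. Functions on $\Gamma$ are extended by the nearest point projection $\pi$ and a cutoff. Functions on $\overline{\Omega^\pm}$ are extended across $\Gamma$ by a fixed linear extension operator in the normal variable. With these rules, everything constructed below is determined by $\Gamma$, and is smooth in any parameters on which $\Gamma$ depends smoothly.

Call a family of functions \emph{negligible} if it is $O(\vep^\infty)$ with all derivatives. Let $\CA$ be the class of families which are, up to a negligible term, of the form
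$$
F=\hat F\big(\vep,t,x,s(t,x)/\vep\big).
$$
Here $\hat F(\vep,t,x,z)$ is smooth up to $\vep=0$ with values in $\CV$, and all derivatives of $\pa_z\hat F$ decay rapidly in $z$. Let $\CA_0$ be the subclass in which the same holds for $\hat F$ itself. The \emph{principal parts} of $F$ are
$$
F^\pm=\hat F(0,t,x,\pm\infty)\ \ (x\in\overline{\Omega^\pm}),\qquad F^\inn=\hat F(0,t,y,z)\ \ (y\in\Gamma).
$$
They are the limits of $F(x)$ and $F(y+\vep z\nu)$. They satisfy $F^\inn(y,\pm\infty)=F^\pm(y)$. Conversely, every triple with this property is realized by $\theta F^++(1-\theta)F^-$ plus an element of $\CA_0$.

\begin{lemma}\label{lm:class}
1. The class $\CA$ is stable under $a$, $a^*$, $U_\vep*$ and multiplication by its $v$-independent elements. The latter are stable under composition with smooth functions. The operators $\pa_t$ and $\nabla$ map $\CA$ into $\vep^{-1}\CA_0+\CA$. Moreover $(U_\vep*F)^\pm=F^\pm$ and $(U_\vep*F)^\inn=J*F^\inn$.

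2. If $F^\pm=0$, then $F\in\CA_0+\vep\CA$. If $F\in\CA_0$ and $F^\inn=0$, then $F\in\vep\CA_0$.

3. The integral $\int F\dd x$ belongs to $\sum_\pm\int_{\Omega^\pm}F^\pm\dd x+\vep\CA$.
\end{lemma}

\begin{proof}
The convolution $U_\vep*F$ is represented by
\begin{equation}\label{convo}
\int U(\xi)\,\hat F\Big(\vep,t,x-\vep\xi,\,z+\frac{s(x-\vep\xi)-s(x)}\vep\Big)\dd\xi ,
\end{equation}
which is smooth in $\vep$. The rest of part 1 is the chain rule. In part 2 we may replace $\hat F$ by its value at $\vep=0$. If $F^+=0$, then $\hat F(0,t,x,+\infty)$ vanishes on $\Omega^+$, and to infinite order on $\Gamma$. So its product with $\theta(s/\vep)$ is negligible. The same applies to $F^-$, and what is left lies in $\CA_0$. If $F\in\CA_0$ and $F^\inn=0$, then $\hat F=s\hat F_1$ with $\hat F_1$ rapidly decaying, and $F=\vep z\hat F_1$. For part 3, subtract $\hat F(\vep,t,x,\pm\infty)$ on $\Omega^\pm$ and integrate the remainder in the coordinates $x=y+\vep z\nu$.
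\end{proof}

Define
$$
\CX=\{g\in\CA:\ ag\in\vep\CA,\ \nabla g\in\CA\},\qquad
\CY=\{F\in\vep\CA:\ \av F\in\vep\CA_0+\vep^2\CA\}.
$$
By Lemma \ref{lm:class},
\begin{equation}\label{maps}
K_\varrho\CX\subset\CY\quad\text{for $v$-independent }\varrho\in\CA,\qquad\vep^2\pa_t\CA\subset\CY .
\end{equation}
For $F\in\CY$, let $F_1^\pm$ and $F_1^\inn$ be the principal parts of $F/\vep$. Let $F_2^\pm$ be the limit of $\av F/\vep^2$ in $\Omega^\pm$. Then $\av{F_1^\pm}=0$. If $F_1^\pm$, $F_1^\inn$ and $F_2^\pm$ all vanish, then $F\in\vep\CY$ by part 2 of the lemma.

We look for $u_i=\varrho_i(1+\vep g_i)$ with $\varrho_i$ independent of $v$. We also allow a function $\lambda$ on $\Gamma$ and a function $c(t)$, and we set
\begin{align*}
E_{1,i}&=K_{\varrho_i}g_i+\vep^2\pa_tu_i+\vep\lambda\,q_i'(z)+\vep^2c,\\
E_{2,i}&=\ln\varrho_i+\Phi_i[\av u]-C_0,\qquad\qquad E_3=\int\av{u_1+u_2}\,\dd x-2 .
\end{align*}
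By \eqref{Kid}, the left side of \eqref{equ} equals
\begin{equation}\label{res}
\vep\big(E_1-\vep\lambda q'(z)-\vep^2c\big)+\vep\nabla E_2\cdot a^*u .
\end{equation}

\begin{lemma}\label{lm:ind}
For every $k\geq1$ there are $\varrho\in q(z)+\vep\CA$, $g\in\CX$, $\lambda=\sum_{j<k}\vep^j\lambda_j[\Gamma]$ and $c=\sum_{j<k}\vep^jc_j(t)$ such that
\begin{equation}\label{ind}
E_1\in\vep^k\CY,\qquad E_2\in\vep^{k+1}\CA,\qquad E_3\in\vep^{k+1}\CA .
\end{equation}
Moreover $\lambda_0[\Gamma]=V-\mathsf V[\Gamma]$, and $\vep^{-2}\av{vu_i}$ belongs to $\CA$, with principal parts $-\rho_i^\pm\nabla\mu_i[\Gamma]$ in $\Omega^\pm$.
\end{lemma}

\begin{proof}
For $k=0$, \eqref{ind} holds with $\varrho=q(z)$ and $g=\lambda=c=0$, by \eqref{front}, \eqref{maps} and Lemma \ref{lm:class}. Assume \eqref{ind} for some $k\geq0$, and write $E_1=\vep^kF$, $E_2=\vep^{k+1}e$, $E_3=\vep^{k+1}e_3$. We add to $g$, $\varrho$, $\lambda$, $c$ the corrections
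$$
\vep^k(\tilde\phi+\vep\gamma),\qquad\vep^{k+1}(p-\varrho\tilde\phi),\qquad\vep^k\lambda_k,\qquad\vep^kc_k .
$$
Here $\gamma,p\in\CA$, the function $p$ is independent of $v$, and $\tilde\phi=\theta(z)\phi^++(1-\theta(z))\phi^-$ for functions $\phi^\pm(t,x)$ which agree on $\Gamma$. Since $\phi^+-\phi^-$ is a smooth multiple of $s=\vep z$, we have $\nabla\tilde\phi\in\CA$, with principal parts $\nabla\phi^\pm$ in $\Omega^\pm$. So $\tilde\phi+\vep\gamma\in\CX$. The density $\av u$ changes by $\vep^{k+1}p$ modulo $\vep^{k+2}\CA$. By \eqref{maps}, we obtain \eqref{ind} for $k+1$ if
\begin{gather}
F+\vep\varrho\,v\cdot\nabla\tilde\phi+\vep K_\varrho\gamma+\vep\lambda_kq'(z)+\vep^2c_k\in\vep\CY,\label{s1}\\
e_i+p_i/\varrho_i+\beta U_\vep*p_{i+1}-\tilde\phi_i\in\vep\CA,\qquad e_3+\int(p_1+p_2)\dd x\in\vep\CA .\label{s2}
\end{gather}

\underline{The kinetic equation.} In $\Omega^\pm$, condition \eqref{s1} asks for
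\begin{equation}\label{s3}
\rho_i^\pm\big(v\cdot\nabla\phi^\pm+N\gamma^\pm\big)=-F_1^\pm,\qquad
\dv\big(\rho_i^\pm\av{v\gamma^\pm}\big)+c_k=-F_2^\pm .
\end{equation}
The first equation determines $(\gamma^\pm)^\perp$ from $\phi^\pm$, and gives
$$
j^\pm:=\rho_i^\pm\av{v\gamma^\pm}=-\rho_i^\pm\nabla\phi^\pm-\av{vF_1^\pm}.
$$
The second one is then the bulk equation of \eqref{ell}, with known $b_i$. On $\Gamma$, \eqref{s1} asks for
$$
K_i^\inn\gamma^\inn=-F_1^\inn-q_i\,v\cdot(\nabla\tilde\phi)^\inn-\lambda_kq_i' .
$$
Write $\gamma^\inn=\theta(\gamma^+)^\perp+(1-\theta)(\gamma^-)^\perp+G$. By \eqref{s3}, the equation for $G$ has a Schwartz right side. By Lemma \ref{lm:layer} it is solvable if
$$
[j\cdot\nu]+[\rho_i^0]\lambda_k=-\int\av{F_1^\inn}\dd z .
$$
This is the flux condition of \eqref{ell}, with known $b_i'$. We take for $\av{\gamma^\pm}$ the extensions of the limits $\av G(\pm\infty)$. This does not affect \eqref{s3}, and it makes $\gamma^\pm,\gamma^\inn$ the principal parts of an element of $\CA$.

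\underline{The nonlocal equation.} The first condition in \eqref{s2} asks for
$$
A^\pm p^\pm=\phi^\pm-e^\pm,\qquad A^\inn p^\inn=\phi|_\Gamma-e^\inn .
$$
The first equation determines $p^\pm$. Write $p^\inn$ as $\theta p^++(1-\theta)p^-$ plus a Schwartz function. We have $\int q'\cdot A^\inn p\,\dd z=0$ for all bounded $p$, by Fubini's theorem. So by Lemma \ref{lm:layer} the second equation is solvable if
$$
2m(\phi_1-\phi_2)=\int q'\cdot e^\inn\dd z=:b''.
$$

Thus $(\phi,\lambda_k,c_k)$ has to solve \eqref{ell}, and one free constant remains at each time. Adding $1$ to $\phi_1$ and $\phi_2$ increases $\sum_\pm\int_{\Omega^\pm}(p_1^\pm+p_2^\pm)$ by
$$
\sum_\pm|\Omega^\pm|\,(1,1)\cdot(A^\pm)^{-1}(1,1)>0 .
$$
So exactly one choice of the constant satisfies the second condition in \eqref{s2}. This completes the induction.

\underline{The first step.} For $k=0$ we have $F=\vep q'(z)\pa_ts$. Hence $b_i=0$, $b_i'=-[\rho_i^0]V$ and $c_0=0$. Expand \eqref{convo} to first order in $\vep$, and use $|\nabla s|=1$ and $(\nabla^2s)\nu=0$. This gives $e_i^\inn=-\frac\beta2\kappa\,J_2*q'_{i+1}$, and so $b''=\sigma\kappa$. Therefore \eqref{ell} is the system \eqref{MM} with $V-\lambda_0$ in place of $V$. It follows that $\lambda_0=V-\mathsf V[\Gamma]$ and $j^\pm=-\rho_i^\pm\nabla\mu_i[\Gamma]$. The later steps change $\vep^{-2}\av{vu}=\vep^{-1}\varrho\av{vg}$ only by elements of $\vep\CA$.
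\end{proof}

It remains to remove $\lambda$. From now on $\Gamma$ is the solution in Theorem \ref{thm1}, and $T<T'<T_*$. For a small function $h$ on $\Gamma$, let $\lambda_j[h]$ be the coefficient $\lambda_j$ of the family $\{y+h(t,y)\nu(t,y)\}$, viewed as a function on $\Gamma$. Then $\lambda_0[0]=0$.

\begin{lemma}\label{lm:lin}
Identify $\Gamma_t$ with $\Gamma_0$ by the normal flow. The derivative of $\lambda_0[\cdot]$ at $0$ is $\pa_t+\mathcal P(t)$, where $\mathcal P(t)$ is a smooth family of classical pseudodifferential operators with principal symbol $\sigma(2m)^{-2}|\xi|^3$. For every smooth $S$, the problem $\pa_th+\mathcal Ph=S$, $h(0)=0$ has a smooth solution on $[0,T']$.
\end{lemma}

\begin{proof}
The variation of $V$ is $\pa_th$. The variation of $\kappa$ is $\Delta_\Gamma h$ plus a term of order zero. The variations $\dot\mu_i$ at fixed $x$ are harmonic in $\Omega^\pm$. Differentiating the conditions on $\Gamma$ shows that
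$$
[\dot\mu_i],\qquad[\rho_i^0\pa_\nu\dot\mu_i]+[\rho_i^0]\dot{\mathsf V},\qquad2m(\dot\mu_1^+-\dot\mu_2^+)-\sigma\Delta_\Gamma h
$$
are differential expressions in $h$ of orders $0$, $1$ and $0$. Eliminate $\dot\mu_i$ as in \eqref{ell}. This gives $\dot{\mathsf V}=\sigma(2m)^{-2}\Lambda_1(\Lambda_1+\Lambda_2)^{-1}\Lambda_2\Delta_\Gamma h$, up to a pseudodifferential operator of order one applied to $h$. The solvability follows from G\aa rding's inequality in each Sobolev space and a Galerkin approximation.
\end{proof}

\begin{proposition}\label{prop:app}
Let $k\geq2$. There are interfaces $\Gamma_t^\vep$, $0\leq t\leq T'$, which are normal graphs over $\Gamma_t$ of functions of size $O(\vep)$ with all derivatives, and there is a smooth $\CV$-valued pair $\bar u$, with the following properties. Let $s$ be the truncated distance to $\Gamma^\vep$, and put
$$
z=s/\vep,\qquad\omega=1+\vep^{-1}|q'(z)|,\qquad\bar\rho=\av{\bar u}.
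$$
Then, uniformly in $t$ and $x$,
\begin{gather}
|\bar\rho-q(z)|\leq C\vep,\qquad|\vep\nabla\bar\rho-q'(z)\nabla s|\leq\frac{C\vep}{1+z^2}+C\vep^2,\label{P1}\\
|\pa_t\bar\rho|+|\nabla\bar\rho|+\vep|\nabla\pa_t\bar\rho|\leq C\omega,\label{P2}\\
\ln\bar\rho_i+\Phi_i[\bar\rho]=C_0+\vep\bar\mu_i\quad\text{with }|\nabla\bar\mu_i|\leq C,\label{P3}
\end{gather}
and $\vep^{-2}\bar u^\perp$ is bounded in $\CV$. The function $\bar u$ solves \eqref{equ} with a right side $\CR$ such that $\|\CR\|\leq C\vep^k$. Finally,
\begin{equation}\label{P4}
\|\vep^{-2}\av{v\bar u_i}+\rho_i^0\nabla\mu_i\|\leq C\vep^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We choose $h^\eta=\sum_{j=1}^{k-1}\eta^jh_j$ so that $\sum_{l<k}\eta^l\lambda_l[h^\eta]=O(\eta^k)$. This sum is smooth in $\eta$, and it vanishes at $\eta=0$. Suppose that after the choice of $h_1,\dots,h_{j-1}$ it equals $\eta^jS_j+O(\eta^{j+1})$. Adding $\eta^jh_j$ changes it by $\eta^j(\pa_t+\mathcal P)h_j+O(\eta^{j+1})$, by the smooth dependence on parameters. So Lemma \ref{lm:lin} provides $h_j$.

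Apply Lemma \ref{lm:ind} to the graph of $h^\eta$. All bounds are uniform for small $\eta$, so we may set $\eta=\vep$. This defines $\Gamma^\vep$ and $\bar u$, with $\lambda=O(\vep^k)$. Integrating $E_{1,1}+E_{1,2}$ over phase space gives
$$
\vep^2\pa_tE_3+2\vep^2c=O(\vep^{k+1}).
$$
Hence $\vep^2c=O(\vep^{k+1})$, and the bound on $\CR$ follows from \eqref{res}. Since $\bar\rho\in q(z)+\vep\CA$, Lemma \ref{lm:class} and \eqref{harnack} give \eqref{P1} and \eqref{P2}. Since $g\in\CX$, the identities $\vep\bar\mu=\ln(1+\vep\av g)+E_2$ and $\bar u^\perp=\vep\varrho g^\perp$ give \eqref{P3} and the bound on $\bar u^\perp$. An element of $\CA$ is within $C\vep^{1/2}$ in $L^2$ of its principal parts in $\Omega^\pm$. This gives \eqref{P4}, because $\Gamma^\vep$ is $O(\vep)$-close to $\Gamma$.
\end{proof}

\section{Nonlinear stability}
In this section we show that exact solutions stay close to $\bar u$. We use the weighted norms
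$$
\|w\|_\omega=\|\omega^{1/2}w\|,\qquad\|w\|_*=\|\omega^{-1/2}w\| .
$$
Since $1\leq\omega\leq C/\vep$, we have $\|w\|_\omega\leq C\vep^{-1/2}\|w\|$ and $\|w\|\leq C\vep^{-1/2}\|w\|_*$. By \eqref{harnack}, the values of $\omega$ at points within distance $C\vep$ are comparable. So convolution with $\vep\nabla U_\vep$ is bounded in $\|\cdot\|_*$. The second variation of the free energy is given by
$$
(Ar)_i=r_i/\bar\rho_i+\beta U_\vep*r_{i+1},\qquad Q(r)=\vep^{-1}(r,Ar).
$$
The next two lemmas use only \eqref{P1}--\eqref{P3}. The first one is the spectral estimate.

\begin{lemma}\label{lm:spec}
For every $\Theta>0$ there is $C_\Theta$ such that, for $\vep$ small depending on $\Theta$, for all $t\in[0,T']$ and all $r\in L^2(\T^d)^2$,
\begin{equation}\label{spec}
Q(r)\geq\Theta\|r\|_*^2-C_\Theta\|r\|_{H^{-1}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde r=(r_1,-r_2)$ and $(\tilde Ap)_i=p_i/\bar\rho_i-\beta U_\vep*p_{i+1}$, so that $(r,Ar)=(\tilde r,\tilde A\tilde r)$. Write $\Sigma_R=\{|z|\leq R\}$.

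\underline{A positive supersolution.} Put $\psi_i=(-1)^{i+1}\vep\nabla s\cdot\nabla\bar\rho_i$. Where $|\nabla s|\neq1$ the function $q'(z)$ is negligible. So \eqref{P1} gives
\begin{equation}\label{psi}
\psi_i=|q_i'(z)|+O\big(\vep(1+z^2)^{-1}+\vep^2\big).
\end{equation}
Differentiating \eqref{P3} gives $A(\vep\nabla\bar\rho)=O(\vep^2)$. Take the scalar product with $\nabla s(x)$. To move this factor inside the convolution, note that for $|x-x'|\leq C\vep$,
$$
\big(\nabla s(x)-\nabla s(x')\big)\cdot\vep\nabla\bar\rho(x')=q'(z')\big(\nabla s(x)-\nabla s(x')\big)\cdot\nabla s(x')+O(\vep^2)=O(\vep^2).
$$
Here we used that unit vectors satisfy $(\nu-\nu')\cdot\nu'=-\frac12|\nu-\nu'|^2$. Hence $|\tilde A\psi|\leq C\vep^2$.

Let $\zeta_i=\bar\rho_i^{1/2}$. Since $\beta^2\rho^+\rho^-<1$, there are $L,c_0>0$ such that both components of $\tilde A\zeta$ are at least $c_0$ outside $\Sigma_L$. Set $\Psi=\psi+\tau\vep^2\zeta$, where $\tau$ is a large constant. Then
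\begin{equation}\label{super}
\tilde A\Psi\geq\tfrac12c_0\tau\vep^2\ \text{ outside }\Sigma_L,\qquad\tilde A\Psi\geq-C\tau\vep^2\ \text{ in }\Sigma_L .
\end{equation}
By \eqref{psi}, for each $R$ we have $\Psi\geq c_R>0$ in $\Sigma_R$ when $\vep$ is small. In fact $\Psi>0$ everywhere. Otherwise, for some $b\geq0$, the pair $\Psi+b\zeta$ is nonnegative and one of its components vanishes at a point outside $\Sigma_L$. That component of $\tilde A(\Psi+b\zeta)$ is nonpositive there, which contradicts \eqref{super}.

\underline{Ground state representation.} Let $h_i=\vep\tilde r_i/\Psi_i$. Expanding the square gives
$$
Q(r)=\frac1\vep\sum_i\int\frac{(\tilde A\Psi)_i}{\Psi_i}r_i^2+D,
$$
where
$$
D=\frac\beta{\vep^3}\iint U_\vep(x-x')\Psi_1(x)\Psi_2(x')\big(h_1(x)-h_2(x')\big)^2\dd x\,\dd x' .
$$
Define
$$
Y=\vep\sum_i\int\frac{r_i^2}{\Psi_i}=\frac1\vep\sum_i\int\Psi_ih_i^2,\qquad I=\frac1\vep\sum_i\int_{\Sigma_L}h_i^2 .
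$$
If $\tau\vep\leq1$, then $\Psi\leq C\vep\omega$. So $Y\geq c\|r\|_*^2$, with $c$ independent of $\tau$. By \eqref{super}, we can fix $\tau$ so that
$$
Q(r)\geq\tfrac12c_0\tau Y+D-C_\tau I\geq\Theta\|r\|_*^2+Y+D-C_\tau I .
$$
If \eqref{spec} fails, there are therefore sequences $\vep\to0$, $t\to t_0$ and $r$ with
\begin{equation}\label{contra}
I=1,\qquad Y+D\leq C,\qquad\|r\|_{H^{-1}}\to0 .
\end{equation}

\underline{Compactness.} For every $R\geq1$ and all $i,j$,
\begin{equation}\label{chain}
\vep^{-3-d}\iint_{x,x'\in\Sigma_R,\ |x-x'|\leq3R\vep}|h_i(x)-h_j(x')|^2\dd x\,\dd x'\leq C_RD .
\end{equation}
To see this, choose $l$ of the same parity as $i-j$ such that $U^{*l}\geq c$ on the ball of radius $3R$. Write $h_i(x)-h_j(x')$ as a telescoping sum along a chain of $l$ steps with alternating indices. Then integrate against the product of the $l$ kernels $U_\vep$. All points of the chain lie in some $\Sigma_{R'}$, where $\Psi\geq c_{R'}$.

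Let $H$ be the restriction to $\Gamma_t^\vep$ of the mollification of $h_1$ at scale $\vep$. For $y\in\Gamma^\vep_t$ and $x\in\Sigma_R$,
\begin{align*}
|\nabla H(y)|^2&\leq C\vep^{-2-2d}\iint_{B_\vep(y)^2}|h_1(x')-h_1(x'')|^2\dd x'\dd x'',\\
|h_i(x)-H(\pi x)|^2&\leq C\vep^{-d}\int_{B_\vep(\pi x)}|h_i(x)-h_1(x')|^2\dd x' .
\end{align*}
Integrating these bounds and using \eqref{chain}, we get
$$
\int_{\Gamma_t^\vep}|\nabla H|^2\leq C,\qquad\frac1\vep\int_{\Sigma_R}|h_i-H\circ\pi|^2\leq C_R\vep^2 .
$$
Identify the interfaces with $\Gamma_{t_0}$ as normal graphs. Since $I=1$, a subsequence of $H$ converges in $L^2(\Gamma_{t_0})$ to a limit $H_0$ with $4L\|H_0\|_{L^2}^2=1$.

Now let $\varphi\in C^\infty(\T^d)$. We have $r_1=\vep^{-1}\Psi_1h_1$, so \eqref{psi} gives
$$
\int_{\Sigma_R}r_1\varphi\to\big(q_1(R)-q_1(-R)\big)\int_{\Gamma_{t_0}}H_0\varphi
$$
and
$$
\Big|\int_{\T^d\setminus\Sigma_R}r_1\varphi\Big|^2\leq\frac{CY}\vep\int_{\T^d\setminus\Sigma_R}\Psi_1\leq C\int_{|z|>R}q_1'\,\dd z+C\vep .
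$$
Letting $\vep\to0$ and then $R\to\infty$, we find $\int r_1\varphi\to2m\int H_0\varphi$. By \eqref{contra} this forces $H_0=0$, a contradiction.
\end{proof}

We now study the inverse of $K=K_{\bar\rho}$, which acts on each species separately. For any $\varrho(x)$,
$$
(K_\varrho g,\varphi)=\int\varrho\,\big(\vep\nabla g\cdot a\varphi-\vep\,ag\cdot\nabla\varphi+ag\cdot a\varphi\big).
$$
Consequently, for any function $\chi(x)$,
\begin{gather}
(K_\varrho g,g)=\int\varrho|ag|^2,\qquad(K_\varrho g,\check\varphi)=(K_\varrho\varphi,\check g),\label{sym}\\
(K_{\chi\varrho}g,\varphi)=(K_\varrho g,\chi\varphi)+\vep\int\varrho\,(\nabla\chi\cdot ag)\,\varphi .\label{mult}
\end{gather}

\begin{lemma}\label{lm:inv}
Let $w\in C^\infty(\T^d;\CV)$ with $\int w=0$. Put $r=\av w$ and $X^2=\|w\|_*^2+\|r\|^2_{H^{-1}}$. There is a unique $g\in C^\infty(\T^d;\CV)$ with $Kg=w$ and $\int g=0$. It satisfies
\begin{gather}
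\vep^2\|g\|+\vep\|ag\|_\omega\leq CX,\qquad\vep^2\big|(K_{\pa_t\bar\rho}\,g,\check g)\big|\leq CX^2,\label{inv1}\\
\vep^2(g,\check w)\geq c\|r\|^2_{H^{-1}}-C\vep^2\|w^\perp\|^2 .\label{inv2}
\end{gather}
\end{lemma}

\begin{proof}
We prove the estimates for a smooth solution. Its existence at fixed $\vep$ is classical. It also follows from the first bound in \eqref{inv1}: solve $(K+\eta\bar\rho)g=w$ by the Galerkin and commutator argument of Lemma \ref{lm:layer}, and let $\eta\to0$.

\underline{Positivity.} The odd part $w_o=\frac12(w-\check w)$ has $\av{w_o}=0$. Hence by \eqref{sym},
$$
(g,\check w)=(g,w)-2(g,w_o)\geq c\|ag\|^2-2\|ag\|\|w^\perp\| .
$$
Also $r=\vep\dv(\bar\rho\av{ag})$, so $\|r\|_{H^{-1}}\leq C\vep\|ag\|$. This proves \eqref{inv2}.

\underline{The macroscopic part.} Let $-\dv(\bar\rho\nabla\phi)=r$, so that $\|\nabla\phi\|\leq CX$. Testing with $\nabla s\cdot\nabla\phi$ gives the Rellich identity
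$$
\int r\,\nabla s\cdot\nabla\phi=\int\bar\rho\,\nabla^2s(\nabla\phi,\nabla\phi)-\frac12\int\dv(\bar\rho\nabla s)|\nabla\phi|^2 .
$$
The front is monotone, so \eqref{P1} and \eqref{harnack} give $(-1)^{i+1}\nabla s\cdot\nabla\bar\rho_i\geq c\omega-C$. Therefore $\|\nabla\phi\|_\omega^2\leq C\|r\|_*\|\nabla\phi\|_\omega+C\|\nabla\phi\|^2$. Using also the equation for $\phi$, we obtain
\begin{equation}\label{phi}
\|\nabla\phi\|_\omega\leq CX,\qquad\|\nabla^2\phi\|\leq C\|r\|+C\|\omega\nabla\phi\|\leq C\vep^{-1/2}X .
\end{equation}

\underline{The remainder.} Write $g=\vep^{-2}\phi-\vep^{-1}v\cdot\nabla\phi+e$. A direct computation gives
$$
Ke=S:=w^\perp+\bar\rho\,(v\otimes v-\mathrm{Id}):\nabla^2\phi,\qquad\av S=0,\qquad\|S\|\leq C\vep^{-1/2}X .
$$
By \eqref{sym}, $\|e^\perp\|\leq\|ae\|\leq C\|S\|$. With $\Pi=\av{(v\otimes v-\mathrm{Id})e}$, the first moment of the equation is
$$
\vep\bar\rho\nabla\av e+\vep\dv(\bar\rho\Pi)+\bar\rho\av{ve}=\av{vS}.
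$$
Since $|\vep\nabla\bar\rho|\leq C$, both $\Pi$ and $\vep\nabla\av e+\vep\dv\Pi$ have norm at most $C\|S\|$. Split $\av e=e_1+e_2$, where $e_1$ contains the frequencies below $1/\vep$. By Plancherel's theorem, $\|\vep\nabla e_1\|+\|e_2\|\leq C\|S\|$. (This is a Poincar\'e inequality of the kind used in \cite{AAMN}.) Now write
$$
g=\psi+b,\qquad\psi=\vep^{-2}\phi+e_1,\qquad b=-\vep^{-1}v\cdot\nabla\phi+e^\perp+e_2 .
$$
Then $\psi$ is independent of $v$. By \eqref{phi} and $\omega\leq C/\vep$,
\begin{equation}\label{split}
\|\vep\nabla\psi\|_\omega+\|b\|_\omega+\|ab\|_\omega+\|w\|_\omega\leq C\vep^{-1}X .
\end{equation}
Together with the Poincar\'e inequality on $\T^d$, this gives the first bound in \eqref{inv1}.

For the second bound let $\chi=\pa_t\bar\rho/\bar\rho$. By \eqref{P2}, $|\chi|+\vep|\nabla\chi|\leq C\omega$. Use \eqref{sym}, \eqref{mult} and $Kb=w-\vep\bar\rho\,v\cdot\nabla\psi$ to get
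$$
(K_{\pa_t\bar\rho}\,g,\check g)=2\int\chi\bar\rho\,\vep\nabla\psi\cdot a\check b+\big(w-\vep\bar\rho\,v\cdot\nabla\psi,\chi\check b\big)+\vep\int\bar\rho\,(\nabla\chi\cdot ab)\,\check b .
$$
By \eqref{split}, each term is at most $C\vep^{-2}X^2$.
\end{proof}

The next proposition is the stability statement. It allows a small error in the force, which we need for the particles.

\begin{proposition}\label{prop:stab}
Let $n\geq d+7$, and let $\bar u$ be given by Proposition \ref{prop:app} with $k=n+3$. Let $[t_0,t_1]\subset[0,T']$, and let $F=(F_1,F_2)$ be a pair of continuous vector fields. Suppose that $u\in C([t_0,t_1];L^2)$ solves
\begin{equation}\label{linF}
\vep^3\pa_tu_i+\vep v\cdot\nabla u_i+\vep F_i\cdot a^*u_i+Nu_i=0 ,
\end{equation}
and that
$$
\|u(t_0)-\bar u(t_0)\|\leq2\vep^n,\qquad\sup_{t,x}\big|F-\nabla\Phi[\av u]\big|\leq2\vep^n .
$$
Then $\|u(t)-\bar u(t)\|\leq C\vep^{n-5}$ on $[t_0,t_1]$.
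\end{proposition}

\begin{proof}
At fixed $\vep$, the solution of \eqref{linF} depends continuously on $F\in L^\infty$ and $u(t_0)\in L^2$. So, at the cost of replacing $2$ by $3$ in the hypotheses, we may assume that $F$ is smooth and that $u$ is smooth with values in $\CV$.

Add to $\bar u_i$ the function $\int(u_i-\bar u_i)$ of $t$. This function and its derivative are $O(\vep^n)$, because $\|\CR\|\leq C\vep^{n+3}$. So \eqref{P1}--\eqref{P3} still hold, $\bar u^\perp$ is unchanged, and now $\|\CR\|\leq C\vep^n$. Each component of $w=u-\bar u$ and of $\CR$ now has zero integral.

Put $r=\av w$, $F'=F-\nabla\Phi[\av u]$ and $\mathbb Aw=w/\bar\rho+\Phi[r]$. By \eqref{Kid} and \eqref{P3},
\begin{equation}\label{eqw}
\vep^3\pa_tw+K\mathbb Aw=-a^*\cdot G-\CR',
\end{equation}
where
$$
G=\big(\vep^2\nabla\bar\mu+\vep\nabla\Phi[r]+\vep F'\big)w+\vep\nabla\Phi[r]\,\bar u^\perp,\qquad\CR'=\CR+\vep F'\cdot a^*\bar u .
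$$
We work on the maximal time interval on which
\begin{equation}\label{boot}
\|w\|\leq\vep^{d/2+2}.
\end{equation}
On this interval $|\vep\nabla\Phi[r]|\leq C\vep^{-d/2}\|r\|\leq C\vep^2$. With $X$ as in Lemma \ref{lm:inv}, summed over the species, we get
\begin{equation}\label{G}
\|G\|_*\leq C\vep^2X,\qquad\|\CR'\|\leq C\vep^n .
\end{equation}
Let $g=K^{-1}w$ and define
$$
\CG=\vep^2(g,\check w),\qquad\CE=(w,\mathbb Aw)=\vep Q(r)+\int(w^\perp)^2/\bar\rho .
$$

\underline{The reversed form.} We have $K\pa_tg=\pa_tw-K_{\pa_t\bar\rho}\,g$. So the symmetry in \eqref{sym} gives
$$
\frac{\dd\CG}{\dd t}=2\vep^2(\pa_tw,\check g)-\vep^2(K_{\pa_t\bar\rho}\,g,\check g)
$$
and
$$
(K\mathbb Aw,\check g)=(\mathbb Aw,\check w)\geq\vep Q(r)-C\|w^\perp\|^2 .
$$
Insert \eqref{eqw}, and use \eqref{inv1} and \eqref{G}. This yields
\begin{align}
\frac{\dd\CG}{\dd t}&\leq-2Q(r)+\frac C\vep\|w^\perp\|^2+\frac2\vep\|G\|_*\|ag\|_\omega+\frac2\vep\|\CR'\|\|g\|+CX^2\nonumber\\
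&\leq-2Q(r)+\frac C\vep\|w^\perp\|^2+CX^2+C\vep^{2n-6}.\label{dG}
\end{align}

\underline{The linearized free energy.} Since $a\mathbb Aw=aw/\bar\rho$, \eqref{eqw} and \eqref{sym} give
$$
\vep^2\frac{\dd\CE}{\dd t}=-\frac2\vep\int\frac{|aw|^2+G\cdot aw}{\bar\rho}-\frac2\vep(\CR',\mathbb Aw)-\vep^2\int\frac{\pa_t\bar\rho}{\bar\rho^2}w^2 .
$$
We have $\|G\|\leq C\vep^{3/2}X$, $|\pa_t\bar\rho|\leq C/\vep$ and $\vep\|w\|^2\leq CX^2$. Hence
\begin{equation}\label{dE}
\vep^2\frac{\dd\CE}{\dd t}\leq-\frac c\vep\|w^\perp\|^2+CX^2+C\vep^{2n-3}.
\end{equation}

\underline{Closing the estimate.} Let $\CF=\CG+\Lambda\vep^2\CE$, where $\Lambda$ is a large constant independent of $\vep$. Lemma \ref{lm:spec} with $\Theta=1$ gives $\vep^3Q(r)\geq c\vep^4\|r\|^2-C\vep^3\|r\|_{H^{-1}}^2$. Together with \eqref{inv1} and \eqref{inv2}, this shows that for $\Lambda$ large and $\vep$ small,
\begin{equation}\label{equiv}
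c\big(\|r\|^2_{H^{-1}}+\vep^4\|w\|^2\big)\leq\CF\leq C\|w\|^2 .
\end{equation}
Increasing $\Lambda$ if necessary, we obtain from \eqref{dG} and \eqref{dE} that
$$
\frac{\dd\CF}{\dd t}\leq-2Q(r)-\frac1\vep\|w^\perp\|^2+C_1\big(\|r\|_*^2+\|w^\perp\|^2+\|r\|_{H^{-1}}^2\big)+C\vep^{2n-6}.
$$
The constants $\Lambda$ and $C_1$ are now fixed. Apply Lemma \ref{lm:spec} with $\Theta=C_1/2$. For $\vep\leq1/C_1$ we get
$$
\frac{\dd\CF}{\dd t}\leq C\|r\|^2_{H^{-1}}+C\vep^{2n-6}\leq C\CF+C\vep^{2n-6}.
$$
Gronwall's lemma and \eqref{equiv} give $\|w\|\leq C\vep^{n-5}$. Since $n-5\geq d/2+3$, this improves \eqref{boot}. So the bound holds on all of $[t_0,t_1]$.
\end{proof}

We can now prove the two theorems.

\medskip
\noindent\underline{\it Proof of Theorem \ref{thm1}.} Take $\bar u$ from Proposition \ref{prop:app} with $k=n+3$.

\medskip
Step 1. A nonnegative datum. The function $\bar u$ may be negative at large velocities. We show that its negative part $y=\max(-\bar u,0)$ becomes small after a short time. Since $\vep^{-2}\bar u^\perp$ is bounded in $\CV$, for any fixed $R$ we have $y=0$ on $\{|v|\leq R\}$ when $\vep$ is small. Therefore
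$$
\|ay\|^2\geq\int\Big(\frac{|v|^2}4-\frac d2\Big)y^2\geq\Big(\frac{R^2}4-\frac d2\Big)\|y\|^2 .
$$
Multiply the equation of $\bar u$ by $-y$, and use $|\vep\nabla\Phi[\bar\rho]|\leq C$. This gives
$$
\frac{\vep^3}2\frac{\dd}{\dd t}\|y\|^2+\|ay\|^2\leq C\|y\|\|ay\|+\|\CR\|\|y\| .
$$
For $R$ large it follows that $\vep^3\frac{\dd}{\dd t}\|y\|^2\leq-\|y\|^2+\|\CR\|^2$. Hence $\|y(\vep^2)\|\leq C\vep^{n+3}$. We define
$$
u_0^\vep=\max\big(\bar u(\vep^2),0\big),
$$
and we rename $\Gamma^\vep_{t+\vep^2}$ as $\Gamma^\vep_t$. These interfaces are still $O(\vep)$-close to $\Gamma_t$.

\medskip
Step 2. Convergence. By \eqref{data}, $\|u(0)-\bar u(\vep^2)\|\leq2\vep^n$. Apply Proposition \ref{prop:stab} on $[\vep^2,T+\vep^2]$ to $u(\cdot-\vep^2)$, with its own force. We obtain
\begin{equation}\label{final}
\sup_{0\leq t\leq T}\|u(t)-\bar u(t+\vep^2)\|\leq C\vep^{n-5}\leq C\vep^4 .
\end{equation}
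Now \eqref{conv1} follows from \eqref{P1} and the bound on $\bar u^\perp$. Then \eqref{conv2} follows from \eqref{conv1} and \eqref{P4}. \hfill$\Box$

\medskip
\noindent\underline{\it Proof of Theorem \ref{thm2}.} Let $F^\CN=\nabla\Phi[\rho^\CN]$, and let $|\cdot|_\infty$ be the supremum norm on $[0,T]\times\T^d$. Put $\tau=\vep^{n+d+2}$.

\medskip
Step 1. A finite set of force fields. We always have $|F^\CN|\leq C\vep^{-d-1}$ and $|\nabla F^\CN|\leq C\vep^{-d-2}$. Duhamel's formula in \eqref{sde}, with an integration by parts in the stochastic integral, gives
$$
\sup_{t\leq T}|W_l^i|\leq|W_l^i(0)|+C\vep^{-d}+C\vep^{-3/2}\sup_{t\leq T}|B_l^i| .
$$
Also $|\pa_tF^\CN|\leq C\vep^{-d-4}\CN^{-1}\sum_{i,l}|W_l^i|$. By Markov's inequality, outside an event of probability $C\vep$, the field $F^\CN$ is Lipschitz in $(t,x)$ with constant $\vep^{-2d-5}$. Consider all fields with this Lipschitz constant which are bounded by $C\vep^{-d-1}$. Rounding their values on a grid shows that they have a $\tau$-net $\mathfrak F$, consisting of such fields, with $\ln\#\mathfrak F\leq\vep^{-\alpha_0}$ for some $\alpha_0(d,n)$. So, with probability at least $1-C\vep$, one of the events
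$$
\mathcal B_F=\{|F^\CN-F|_\infty\leq\tau\},\qquad F\in\mathfrak F,
$$
occurs.

\medskip
Step 2. Exclusion of the inconsistent fields. For $F\in\mathfrak F$ let $u_F$ solve \eqref{linF} with the datum $u(0)$, and put $\hat F=\nabla\Phi[\av{u_F}]$. Let $\mathbb P$ be the law of \eqref{sde}. Let $\mathbb P_F$ be the law of the same system with $F$ in place of $F^\CN$. Under $\mathbb P_F$ the particles are independent, with laws proportional to $Mu_{F,i}$. So $F^\CN(t,x)$ has mean $\hat F(t,x)$.

Call $F$ \emph{bad} if $|F-\hat F|>\vep^n$ at some point $(t,x)$. In that case $|F^\CN-\hat F|\geq\vep^n/2$ at this point on $\mathcal B_F$. There, $F^\CN$ is a sum of at most $C\CN$ independent terms of size $C\vep^{-d-1}/\CN$. Hoeffding's inequality gives
$$
\mathbb P_F(\mathcal B_F)\leq C\exp\big(-c\,\CN\vep^{2n+2d+2}\big).
$$
By Girsanov's theorem, $\dd\mathbb P/\dd\mathbb P_F=\exp(Z-\frac12S)$, where $Z$ is the final value of a $\mathbb P_F$-martingale with quadratic variation
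$$
S=\frac1{2\vep}\sum_{i,l}\int_0^T|F_i^\CN-F_i|^2(t,X_l^i)\,\dd t .
$$
On $\mathcal B_F$ we have $S\leq C\CN\tau^2/\vep=C\CN\vep^{2n+2d+3}$. Since $\mathbb E_Fe^{2Z-2S}\leq1$, the Cauchy-Schwarz inequality yields, for bad $F$,
$$
\mathbb P(\mathcal B_F)\leq\exp\big(C\CN\vep^{2n+2d+3}\big)\,\mathbb P_F(\mathcal B_F)^{1/2}\leq C\exp\big(-c\,\CN\vep^{2n+2d+2}\big).
$$
Take $\alpha=\alpha_0+2n+2d+3$. Then the sum of these probabilities over all bad $F\in\mathfrak F$ is at most $C\vep$.

\medskip
Step 3. Conclusion. With probability at least $1-C\vep$, the event $\mathcal B_F$ occurs for some $F$ with $|F-\hat F|_\infty\leq\vep^n$. By Proposition \ref{prop:stab}, $u_F$ satisfies \eqref{final}, as does $u$. Hence $\|u_F-u\|\leq C\vep^{n-5}$ on $[0,T]$, and
$$
\big|\nabla\Phi[\rho^\CN-\rho]\big|_\infty\leq\tau+\vep^n+C\vep^{-1-d/2}\vep^{n-5}\leq C\vep .
$$
Since $\rho_i^\CN$ and $\rho_i$ have the same mass, $U_\vep*(\rho_i^\CN-\rho_i)$ has mean zero. So it is bounded by $C\vep$. The weak convergence to $\rho^0$ follows from this bound and \eqref{conv2}. \hfill$\Box$

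\end{document}
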